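# Paracontrolled calculus and regularity structures: when do the brackets parametrize the models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the converse of Bailleul and Hoshino's paracontrolled representation theorem. We give a necessary and sufficient algebraic condition for the models of a concrete regularity structure to be parametrized by Hölder functions near the trivial model. The same condition is necessary and sufficient for a global parametrization if no sum of homogeneities is an integer. This restriction cannot be dropped: we construct a structure that meets the condition and a model on it whose modelled distributions form a finite-dimensional space.

## 1 – Introduction

Regularity structures [Hai] and paracontrolled calculus [GIP] describe singular objects in two different ways. The former uses local expansions, whose coefficients are tied by nonlinear constraints. The latter uses paraproducts, with remainders in ordinary Hölder spaces. Bailleul and Hoshino showed in [BH1] how to go from the first description to the second. Their main theorem attaches *brackets* $[\![\tau]\!]^{g}\in\mathcal C^{|\tau|}$ to every model $g$ on a concrete regularity structure $\mathscr T=(T^+,T)$, and does the same for modelled distributions. We are concerned with the way back. *Which families of functions are brackets? When can some brackets be chosen at will, and determine the others?*

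Sufficient conditions are known. Admissible models were parametrized in [BH1], and branched rough paths by Tapia and Zambotti [TZ]. Martin and Perkowski [MP] described modelled distributions by paraproducts subject to a structure condition. The most general result we know of is that of Bailleul and Hoshino [BH2], who parametrize models under three assumptions (A–C), and modelled distributions under a fourth one, (D). In substance, (A) says that $T$ and $T^+$ are modules over the polynomials, and (B) and (D) are conditions on their bases. Assumption (C) says that $T^+$ is generated by the polynomials and the derivatives of finitely many elements, ordered in such a way that the coproduct is triangular. Further links between the two theories are found in [BM, BrM].

We identify the condition that is actually needed. Write the Lie algebra of the structure group as $\mathfrak n\rtimes\mathbb R^d$, where the generators $D_1,\dots,D_d$ of $\mathbb R^d$ are dual to the polynomials. Call a graded space with an action of the $D_i$ *free* if it is a direct sum of spaces of Taylor polynomials of non-integer order. This can be checked by counting dimensions. Call it *triangular* if, moreover, $\mathfrak n$ acts in a strictly triangular way on the summands. Call $\mathscr T$ *non-resonant* if no sum of degrees of $\mathfrak n$, repetitions allowed, is an integer. Equivalently, the elements of $T^+$ of integer homogeneity are polynomials. Precise definitions are in Section 2.

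**Theorem 1.** *Let $\mathscr T$ be a concrete regularity structure.*

1. *The space $\mathfrak n$ is free if and only if there are homogeneous $\tau_1,\dots,\tau_n\in T^+$ such that*
$$g\longmapsto\big([\![\tau_l]\!]^g\big)_{l\le n}\in\prod_{l\le n}\mathcal C^{|\tau_l|}(\mathbb R^d)\tag{1.1}$$
*is a bi-Lipschitz homeomorphism from a neighbourhood of the trivial model onto a neighbourhood of $0$. The $\tau_l$ can then be chosen so that the inverse is analytic.*
2. *If $\mathfrak n$ is triangular, the $\tau_l$ can be chosen so that (1.1) is a bijection from the space of all models onto the whole product, polynomial with polynomial inverse.*
3. *If $\mathscr T$ is non-resonant, such a global parametrization exists if and only if $\mathfrak n$ is free.*

Up to the choice of function spaces, item 2 is a basis-free form of the parametrization of $g$ in [BH2], with a different proof. Items 1 and 3 are new: they remove the ordering assumption and show that what remains is necessary. For a structure without polynomials, free and triangular both mean that all degrees of $\mathfrak n$ are less than $1$, so the answer is complete in that case.

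The range of the bracket map can be described even when $\mathfrak n$ is not free. The brackets of a system of generators of $T^+$ form a function $\pi[\![g]\!]$ with values in $\mathfrak n$.

**Theorem 2.** *Assume only that $\mathfrak n$ has no integer degree. There are continuous polynomial maps $\mathcal N^\alpha_k$, without constant or linear term, such that $g\mapsto\pi[\![g]\!]$ is a bijection, polynomial with polynomial inverse, from the space of models onto the set of $a\in\prod_\alpha\mathcal C^\alpha(\mathbb R^d;\mathfrak n_\alpha)$ satisfying*
$$D^ka^{\alpha-|k|}=\partial^ka^\alpha+\mathcal N_k^\alpha(a),\qquad 0<|k|<\alpha.\tag{1.2}$$

For modelled distributions we need no condition on the generators of $T^+$.

**Theorem 3.** *Let $V=T_{<\gamma}$, where $\tau$ is given degree $\gamma-|\tau|$, and let $V^D=\bigcap_i\ker D_i$.*

1. *If $V$ is triangular, there is a graded projection $p$ onto $V^D$ such that, for every model $g$, the map $f\mapsto p[\![f]\!]$ is an isomorphism from $\mathcal D^\gamma(T,g)$ onto $\prod_\alpha\mathcal C^\alpha(\mathbb R^d;V^D_\alpha)$. Its inverse is jointly polynomial in its argument and in $g$.*
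2. *The space $V$ is triangular if it is free and $\mathscr T$ is non-resonant. It is also triangular if $T$ is a module over the polynomials and $V$ has no integer degree.*
3. *If, for the trivial model, a family of homogeneous components of $[\![f]\!]$ gives a bijection onto the corresponding product of Hölder spaces, then $V$ is free.*

The second half of item 2 shows that (B), (C) and (D) are superfluous for modelled distributions.

These results suggest that freeness alone should always give a global parametrization. This is false, and no other choice of coordinates can repair it.

**Theorem 4.** *Let $d=2$ and $1<\gamma<3/2$. There is a concrete regularity structure with $\mathfrak n$ and $T_{<\gamma}$ free, and a model $g$ on it, such that $\mathcal D^\gamma(T,g)$ is finite-dimensional. There is also a free $\mathfrak n$, of dimension $11$, whose space of models is not a $C^1$ submanifold of the ambient Banach space.*

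A footnote in [BCCH] points out that the spaces $\mathcal D^\gamma$ attached to different models need not be isomorphic. Here this happens although no generator has integer homogeneity, and although the conclusion of Theorem 1(1) holds.

We do not determine exactly which resonant structures have a global parametrization. Triangularity is sufficient, and freeness is necessary but not sufficient. We work with bounded models as in [BH1], rather than with the weights of [BH2]. By a model we mean the $g$-part of a pair $(g,\Pi)$. Given $g$, the choice of $\Pi$ is a linear problem, treated in [BH1, Corollary 15] and [BH2].

Section 2 sets up the algebra. Section 3 contains the analysis, and Section 4 proves Theorems 1–3. Theorem 4 is proved in Section 5. The facts we use on Littlewood–Paley blocks are collected in Appendix A.

**Notations –** *Graded spaces are finite-dimensional and, except for the algebra $\mathcal A$ below, have positive degrees. We write $v^\alpha$ for the component of degree $\alpha$ of $v$, $|v|_\alpha$ for its norm, and $\mathcal C(V)=\prod_\alpha\mathcal C^\alpha(\mathbb R^d;V_\alpha)$. A* polynomial *map is a finite composition of restrictions of continuous polynomial maps between Banach spaces, closed subspaces being regarded as Banach spaces. Such a map is Lipschitz on bounded sets. If its domain is a Banach space, it is a continuous polynomial in the usual sense.*

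## 2 – Basics on regularity structures

### 2.1 Models and modelled distributions

A concrete regularity structure consists of a connected graded Hopf algebra $(T^+,\Delta^+)$ and a graded right comodule $(T,\Delta)$. We take $T^+$ commutative and finitely generated, and each $T_{<\gamma}$ finite-dimensional. The characters of $T^+$ form a nilpotent Lie group with graded Lie algebra $\mathfrak g$.

Polynomials are present in the following sense. There are primitive elements $X_1,\dots,X_d\in T^+$ of homogeneity $1$, and commuting $D_1,\dots,D_d\in\mathfrak g_1$ with $D_i(X_j)=\delta_{ij}$. A structure without polynomials is included by replacing $T^+$ with $T^+\otimes\mathbb R[X]$; the $D_i$ then act trivially.

Let $\mathfrak n$ be the ideal of $\mathfrak g$ that vanishes on the $X_j$, so that $\mathfrak g=\mathfrak n\rtimes\mathbb R^d$. Every graded Lie algebra $\mathfrak n$ with $d$ commuting derivations of degree $1$ arises in this way. A *morphism* of such algebras is a graded Lie morphism that commutes with the derivations.

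Fix $\nu$ larger than all the degrees under consideration. Let $\mathcal A$ be the quotient of the enveloping algebra $U(\mathfrak g)$ by the elements of degree greater than $\nu$. It is the dual of $T^+_{\le\nu}$ with the convolution product, and it contains the character group $\exp\mathfrak g$. Set $E_x=e^{x\cdot D}\in\mathcal A$.

**Definition –** *A* **model** *is a map $g_x=h_xE_x$, with $h:\mathbb R^d\to\exp\mathfrak n$ bounded, whose increments $g_{yx}=g_yg_x^{-1}$ satisfy*
$$|g_{yx}|_\alpha\lesssim|y-x|^\alpha\qquad(x,y\in\mathbb R^d,\ \alpha>0).$$
*The* **trivial model** *is $E$.*

We regard the set $\mathscr M(\mathfrak n)$ of models as a subset of a Banach space $\mathscr B$. The elements of $\mathscr B$ are the pairs $(h_x,g_{yx})$ of continuous $\mathcal A$-valued functions for which $\sup|h|$ and the constants in the above bounds are finite.

The group acts on $V=T_{<\gamma}$ by $(\mathrm{Id}\otimes g)\Delta$. Give $\tau$ the degree $\gamma-|\tau|$. Then $V$ is a graded $\mathfrak g$-module, and $\mathcal D^\gamma(T,g)$ is the space of bounded $f:\mathbb R^d\to V$ with
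$$|f(y)-g_{yx}f(x)|_\alpha\lesssim|y-x|^\alpha.$$
Regard $V$ as an abelian Lie algebra. Since
$$(e^fg)_{yx}=\exp\big(f(y)-g_{yx}f(x)\big)\,g_{yx},\tag{2.1}$$
the pairs $(g,f)$ are exactly the models on $V\rtimes\mathfrak n$.

### 2.2 Free and triangular modules

A *$D$-module* is a graded space $V$ with commuting operators $D_1,\dots,D_d$ of degree $1$. We write $\theta_w=e^{w\cdot D}$ for the associated translations, and $V^D=\bigcap_i\ker D_i$. Every nonzero submodule meets $V^D$, so a map of $D$-modules that is injective on $V^D$ is injective.

For a graded space $W$, define
$$JW=\bigoplus_\alpha\bigoplus_{|k|<\alpha}W_\alpha z^k,\qquad \deg(W_\alpha z^k)=\alpha-|k|,\qquad D_i=\partial/\partial z_i.$$
A graded linear map $p:V\to W$ gives a map of $D$-modules
$$\iota_p:V\to JW,\qquad \iota_pv=\sum_k p(D^kv)\,\frac{z^k}{k!}.$$

**Definition –** *A $D$-module $V$ is* **free** *if $V\simeq JH$ for some $H$ without integer degree. A graded $\mathfrak g$-module $V$ is* **triangular** *if this identification can be chosen together with graded subspaces $H=H_0\supset\dots\supset H_r=0$ such that $\mathfrak n\cdot JH_m\subset JH_{m+1}$.*

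We apply this to $\mathfrak n$ with the adjoint action. When $V=JH$, we have $H=V^D$, and $p$ denotes evaluation at $z=0$.

For any $V$ and any graded projection $p$ onto $V^D$, the map $\iota_p$ is injective. So $V$ is free exactly when it has no integer degree and $\dim V=\dim J(V^D)$. In that case every such $\iota_p$ is an isomorphism.

We say that $T$ is a *module over the polynomials* if it carries commuting operators $X_i$ of homogeneity $1$ with $\Delta(X_i\tau)=(X_i\otimes1+1\otimes X_i)\Delta\tau$.

**Lemma 5.** *The module $V$ is triangular in each of the following cases.*

- (a) *$V$ is free and $\mathscr T$ is non-resonant.*
- (b) *$V=\mathfrak n$ is free and has a second Lie algebra grading, by positive integers, compatible with the first and preserved by the $D_i$.*
- (c) *$V=T_{<\gamma}$ has no integer degree and $T$ is a module over the polynomials.*

**Proof –** (a) For $c,c'\in\mathbb R/\mathbb Z$, write $c\prec c'$ if $c'-c$ is a nonempty sum of degrees of $\mathfrak n$. By non-resonance this is a strict partial order. List the classes $c_1,\dots,c_r$ of the degrees of $V$ in a compatible order. Let $H_m$ be the part of $H$ with degrees in $c_{m+1}\cup\dots\cup c_r$.

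(b) Identify $\mathfrak n$ with $JH$ using a projection that preserves both gradings. Let $H_m$ be the part of $H$ of second degree greater than $m$.

(c) The formula for $\Delta(X_i\tau)$ shows that $\mathfrak n$ commutes with the $X_i$ and that $[D_i,X_j]=\delta_{ij}$. Hence $\sigma z^k\mapsto X^k\sigma$ is a map of $D$-modules from $J(V^D)$ to $V$. It is injective, and $\dim V\le\dim J(V^D)$, so it is bijective. (This is Kashiwara's lemma.) For $v\in\mathfrak n$ and homogeneous $\sigma\in V^D$, we have $vX^k\sigma=X^kv\sigma$. Here $v\sigma$ is a combination of elements $X^l\sigma'$ with $\sigma'\in V^D$ and $|\sigma'|<|\sigma|$. So the filtration of $V^D$ by homogeneity works. ▷

Let $\mathcal L(V)$ be the space of bounded $u:\mathbb R^d\to V$ with
$$|u(y)-\theta_{y-x}u(x)|_\alpha\lesssim|y-x|^\alpha.$$
For $t\in\mathcal C(W)$, let
$$\mathsf jt=\sum_\alpha\sum_{|k|<\alpha}\partial^kt^\alpha\,\frac{z^k}{k!}\in\mathcal C(JW).$$
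By Taylor's theorem and its converse, $\mathcal L(JW)$ consists of the $\mathsf jt$ such that each $t^\alpha$ is of class $C^{\alpha}_b$ if $\alpha\notin\mathbb N$, and of class $C_b^{\alpha-1,1}$ if $\alpha\in\mathbb N$. In particular $\mathsf j:\mathcal C(W)\to\mathcal L(JW)$ is an isomorphism when $W$ has no integer degree.

**Lemma 6.** *Let $p:V\to W$ be a graded linear map, injective on $V^D$. If every $t\in\mathcal C(W)$ equals $pu$ for some $u\in\mathcal L(V)$, then $V$ is free.*

**Proof –** The map $\iota_p$ is injective. If $t=pu$, then $\iota_pu\in\mathcal L(JW)$, so $\iota_pu=\mathsf jt$. The values of the $\mathsf jt$ span $JW$, so $\iota_p$ is onto. Finally $W$ has no integer degree $\alpha$, since $\mathcal C^\alpha\not\subset C_b^{\alpha-1,1}$. ▷

## 3 – Paracontrolled representations

### 3.1 Brackets

Let $g=hE$, with $h:\mathbb R^d\to\exp\mathfrak n$ bounded and continuous. Set
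$$H_j(x)=\int P_j(x-y)\,h_yE_{y-x}\,dy\quad(j\ge1),\qquad H_{-1}=H_0=1.$$
These functions are uniformly bounded, and their component of degree $0$ is $1$. So the equation
$$h-1=\sum_{j\ge-1}\big(\Delta_j[\![g]\!]\big)\,H_j\tag{3.1}$$
defines, degree by degree, an $\mathcal A$-valued distribution $[\![g]\!]$ with components in $\mathcal C^0$. It takes values in the two-sided ideal $\mathfrak n\mathcal A$, as does $H_j-1$. We set $[\![\tau]\!]^g=[\![g]\!](\tau)$ and, for a modelled distribution $f$,
$$[\![f]\!]=f-\sum_{j\ge1}\big(\Delta_j[\![g]\!]\big)\,S_jf.\tag{3.2}$$
For a structure without polynomials, (3.1) and (3.2) are the formulas of [BH1] that define $[\![\tau]\!]^g$ and $[\![f^\tau]\!]^g$. In general they are a translation-invariant version of those of [BH2]. The next statement is accordingly a version of Theorem 1 of [BH1], for which we give a short proof.

**Proposition 7.** *The map $g\mapsto[\![g]\!]$ is polynomial from $\mathscr M(\mathfrak n)$ to $\mathcal C(\mathcal A_{>0})$. The map $(g,f)\mapsto[\![f]\!]$ is polynomial with values in $\mathcal C(V)$.*

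**Proof –** Write $a=[\![g]\!]$ and $G_j=H_jE$, so that $G_j=S_jg$ for $j\ge1$. Then $g-E=\sum_j(\Delta_ja)G_j$. Apply $\Delta_i$, evaluate at $x$, and multiply on the right by $g_x^{-1}$. Spectral localization gives
$$\Delta_ia(x)=\int Q_i(x-y)\Big\{g_{yx}-\sum_{|j-i|\le4}\Delta_ja(y)\big(G_j(y)g_x^{-1}-1\big)\Big\}dy-\mathbf 1_{i=-1}h_x^{-1}.$$
The element $G_j(y)g_x^{-1}$ equals $\int P_j(y-w)g_{wx}\,dw$ if $j\ge1$, and $E_{y-x}h_x^{-1}$ otherwise. Its component of degree $0$ is $1$, and its component of degree $\beta$ is $O\big((2^{-j}+|y-x|)^\beta\big)$. By induction on $\alpha$ we get $|\Delta_ia|_\alpha\lesssim2^{-i\alpha}$. Each step of this finite recursion is a continuous polynomial operation on $\mathscr B$.

For the second claim, let $V\rtimes\mathfrak g$ act on $V\oplus\mathbb Re$, with $\mathfrak ge=0$, $ve=v$ and $vV=0$ for $v\in V$. Write (3.1) for the model $e^fg$ and apply it to $e$. This gives $[\![f]\!]=[\![e^fg]\!]e$. ▷

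By the Poincaré–Birkhoff–Witt theorem, there is a unique graded linear map $\pi:\mathcal A\to\mathfrak n$ that is the identity on $\mathfrak n$ and vanishes on $1$, on the $v^n$ with $v\in\mathfrak n$ and $n\ge2$, and on the $\mathcal AD_i$. We have $\pi(hE)=\log h$. Thus the components of $\pi[\![g]\!]$ are the brackets of the generators of $T^+$ given by the coordinates of $\log h$. The map $g\mapsto\pi[\![g]\!]$ commutes with morphisms.

**Lemma 8.** *Let $g=hE$, with $h$ bounded and continuous.*

- (a) *Let $I$ be a graded $D$-stable subspace of the centre of $\mathfrak n$. If $u:\mathbb R^d\to I$ is bounded and continuous, then $\pi[\![e^ug]\!]=\pi[\![g]\!]+u$.*
- (b) *If $\pi[\![g]\!]$ takes values in a graded $D$-stable subalgebra $\mathfrak h$, then $h$ takes values in $\exp\mathfrak h$.*

**Proof –** (a) The space $K=I\mathfrak n\mathcal A$ is a two-sided ideal. It contains the products of $I\mathcal A$ and $\mathfrak n\mathcal A$ in either order. It is killed by $\pi$, because $(n+1)uv^n=\partial_s(v+su)^{n+1}|_{s=0}$ for $u\in I$ and $v\in\mathfrak n$.

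Modulo $K$ we have $e^uh=h+u$. The functions $H_j'$ associated with $e^uh$ satisfy $H_j'-H_j\in I\mathcal A$. Therefore
$$\sum_j\Delta_j\big([\![g]\!]+u\big)H_j'=h-1+u\mod K.$$
This equation determines its solution modulo $K$, so $[\![e^ug]\!]=[\![g]\!]+u$ modulo $K$.

(b) Otherwise, let $\alpha$ be the least degree in which $\log h$ leaves $\mathfrak h$. Modulo $\mathfrak n_{>\alpha}$, the space $\mathfrak n_\alpha$ is central and $D$-stable. We can write $h=e^uh'$ there, with $h'\in\exp\mathfrak h$ and $u\not\equiv0$ taking values in a complement of $\mathfrak h_\alpha$ in $\mathfrak n_\alpha$. By (a), $\pi[\![g]\!]=\pi[\![h'E]\!]+u$ does not take values in $\mathfrak h$. ▷

**Lemma 9.** *Let $g^s$ be models at distance $O(s)$ from $E$, as $s\downarrow0$. Along a subsequence, $s^{-1}[\![g^s]\!]$ converges locally uniformly to an element of $\mathcal L(\mathfrak n)$.*

**Proof –** We have $\|H_j-1\|_\infty=O(s)$ uniformly in $j$, and $\sum_j\|\Delta_j[\![g^s]\!]\|_\infty=O(s)$ by Proposition 7. So (3.1) gives $[\![g^s]\!]=su_s+O(s^2)$, where $u_s=s^{-1}\log h^s$ is bounded. Next,
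$$g^s_{yx}E_{x-y}=\exp\big(su_s(y)\big)\exp\big(-s\theta_{y-x}u_s(x)\big),$$
and the component of degree $\alpha>0$ of the left-hand side is $O(s|y-x|^\alpha)$. Hence the $u_s$ are equicontinuous. Dividing by $s$ shows that their limit points lie in $\mathcal L(\mathfrak n)$. ▷

### 3.2 Lifting a model through a central extension

Lifting one central layer at a time is the strategy of Lyons and Victoir [LV]. The analytic input here is the next lemma, a relative of the reconstruction theorem [Hai, GIP] and of the Schauder estimates for germs [BCZ].

Let $I$ be a free $D$-module. Denote by $\mathscr Z$ the Banach space of continuous $c:\mathbb R^d\times\mathbb R^d\to I$ such that $c(x,x)=0$, $|c(y,x)|_\alpha\lesssim(1+|y-x|)^\alpha$, and
$$\big|c(w,x)-c(w,y)-\theta_{w-y}c(y,x)\big|_\alpha\lesssim(|w-y|+|y-x|)^\alpha.$$

**Lemma 10.** *There is a linear map $c\mapsto u$ from $\mathscr Z$ to the continuous $I$-valued functions such that $\|u\|_\infty\lesssim\|c\|$ and*
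$$\big|c(y,x)+u(y)-\theta_{y-x}u(x)\big|_\alpha\lesssim\|c\|\,|y-x|^\alpha.$$

**Proof –** It suffices to treat $\|c\|=1$ and $I=JW$, with $W$ a line of degree $\alpha\notin\mathbb N$. The elements of $I$ are then the polynomials in $z$ of degree less than $\alpha$. Set $F_x(w)=c(w,x)(0)$. We have $F_x(x)=0$ and
$$\big|F_x(w)-F_y(w)-c(y,x)(w-y)\big|\lesssim(|w-y|+|y-x|)^\alpha.\tag{3.3}$$
Define
$$\varphi_j(y)=(\Delta_jF_y)(y),\qquad r_j^x=\widetilde\Delta_j\varphi_j-\Delta_jF_x=\widetilde\Delta_j(\varphi_j-\Delta_jF_x).$$
For $j\ge0$ the block $\Delta_j$ kills polynomials, so (3.3) gives
$$|\varphi_j(y)-\Delta_jF_x(y)|\lesssim(2^{-j}+|y-x|)^\alpha.$$
For $j=-1$ this follows from the growth bound on $c$. Hence
$$|\partial^kr_j^x(w)|\lesssim2^{j|k|}(2^{-j}+|w-x|)^\alpha.\tag{3.4}$$

Let $T_j^x$ be the Taylor polynomial of $r_j^x$ at $x$, of degree less than $\alpha$. By (3.4), the series $U_x=\sum_jT_j^x$ converges, with bounded coefficients in powers of $w-x$. We claim that
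$$|U_w(w)-F_x(w)-U_x(w)|\lesssim|w-x|^\alpha.\tag{3.5}$$
This is clear if $|w-x|>1$ or $w=x$. If $2^{-n-1}<|w-x|\le2^{-n}$ with $n\ge0$, use $r_j^w-r_j^x=\Delta_j(F_x-F_w)$ to write the quantity in (3.5) as
$$\sum_{j\le n}(r_j^x-T_j^x)(w)+\sum_{j>n}(r_j^w-T_j^x)(w)+(\Delta_{\le n}-\mathrm{Id})(F_x-F_w)(w).$$
With $m=\lceil\alpha\rceil>\alpha$, the first sum is $O\big(\sum_{j\le n}2^{-nm}2^{j(m-\alpha)}\big)$. The second is $O\big(\sum_{j>n}\sum_{|k|<\alpha}2^{-n|k|}2^{j(|k|-\alpha)}\big)$. Both are $O(2^{-n\alpha})$. So is the third term, by (3.3) and because $\Delta_{\le n}$ preserves polynomials. This proves (3.5).

Subtract (3.5) at $x$ and at $y$, and use (3.3). We get
$$|c(y,x)(w-y)+U_x(w)-U_y(w)|\lesssim(|w-y|+|y-x|)^\alpha.$$
Set $u(x)(z)=-U_x(x+z)$ and $w=y+z$. The polynomial $c(y,x)+u(y)-\theta_{y-x}u(x)$ is then $O(|y-x|^\alpha)$ on the ball $|z|\le|y-x|$. So its coefficient of $z^k$ is $O(|y-x|^{\alpha-|k|})$, which is the required bound. It implies that $u$ is continuous. ▷

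**Proposition 11.** *Let $I$ be a free submodule of the centre of $\mathfrak n$. The projection $\mathscr M(\mathfrak n)\to\mathscr M(\mathfrak n/I)$ has a polynomial section $\ell$. The models above $\bar g$ are exactly the $e^u\ell(\bar g)$ with $u\in\mathcal L(I)$.*

**Proof –** Choose a graded linear section $s$ of $\mathfrak g\to\mathfrak g/I$, and set $\sigma=\exp\circ\,s\circ\log$. Then $\sigma(b)\sigma(b')=e^{\omega(b,b')}\sigma(bb')$, where $\omega$ is an $I$-valued polynomial map that commutes with the dilations of the grading.

Given a model $\bar g=\bar hE$, put $\tilde g=\sigma(\bar h)E$, and define $c(y,x)\in I$ by
$$\tilde g_{yx}=e^{c(y,x)}\sigma(\bar g_{yx}).$$
The function $c$ is a graded polynomial in $\log\bar h_x$, $\log\bar h_y$ and $y-x$. As $I$ is central in $\mathfrak n$, the identity $\tilde g_{wx}=\tilde g_{wy}\tilde g_{yx}$ reads
$$c(w,x)-c(w,y)-\theta_{w-y}c(y,x)=\omega(\bar g_{wy},\bar g_{yx}).$$
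Thus $\bar g\mapsto c$ is a polynomial map into $\mathscr Z$. Every lift of $\bar g$ has the form $e^u\tilde g$ with $u$ taking values in $I$, and
$$(e^u\tilde g)_{yx}=\exp\big(c(y,x)+u(y)-\theta_{y-x}u(x)\big)\,\sigma(\bar g_{yx}).$$
So $e^u\tilde g$ is a model if and only if $u$ is bounded and satisfies the estimate of Lemma 10, with some constant. That lemma provides $\ell$. Two solutions $u$ differ by an arbitrary element of $\mathcal L(I)$. ▷

## 4 – Parametrization of models and modelled distributions

### 4.1 Triangular structures

When $\mathfrak n=JH$, we call $p\pi[\![g]\!]\in\mathcal C(H)$ the *top bracket* of $g$. In a homogeneous basis of $H$, it is a map of the form (1.1).

**Proof of Theorem 1(2) –** We show by induction on the length $r$ of the flag that the top bracket has a polynomial inverse. The case $r=0$ is trivial.

The submodule $I=JH_{r-1}$ is free and central, and $\mathfrak n/I=J(H/H_{r-1})$ is triangular. Let $t\in\mathcal C(H)$. By induction, there is a unique model $\bar g$ on $\mathfrak n/I$ whose top bracket is $t$ modulo $H_{r-1}$, and it is polynomial in $t$.

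By Proposition 11, the lifts of $\bar g$ are the $e^{\mathsf jt'}\ell(\bar g)$ with $t'\in\mathcal C(H_{r-1})$. By Lemma 8(a), the top bracket of such a lift is $p\pi[\![\ell(\bar g)]\!]+t'$. It equals $t$ for exactly one $t'$, namely $t'=t-p\pi[\![\ell(\bar g)]\!]$, which is polynomial in $t$. ▷

**Proof of Theorem 3 –** For item 1, write $V=JH$ and argue in the same way. The submodule $I=JH_{r-1}$ is central in $V\rtimes\mathfrak n$. By (2.1) and Proposition 11, a $V/I$-valued modelled distribution $\bar f$ has a lift $f_0$ that is polynomial in $(g,\bar f)$. The other lifts are the $f_0+\mathsf jt'$ with $t'\in\mathcal C(H_{r-1})$. Since $[\![g]\!]\in\mathfrak n\mathcal A$ kills $I$, formula (3.2) gives
$$p[\![f_0+\mathsf jt']\!]=p[\![f_0]\!]+t',$$
and the induction closes as before.

Item 2 is Lemma 5(a) and (c).

For the trivial model we have $\mathcal D^\gamma=\mathcal L(V)$ and $[\![f]\!]=f$. This space contains the constants in $V^D$, so item 3 follows from Lemma 6. ▷

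### 4.2 The structure equation

We reduce to the triangular case by adjoining all the derivatives of the generators as independent variables. An enlargement in a similar spirit is used in [BM] for iterated paraproducts.

**Proof of Theorem 2 –** The bracket $[vz^k,v'z^l]=[v,v']z^{k+l}$ makes $J\mathfrak n$ a graded Lie algebra with derivations $\partial/\partial z_i$. It is triangular, for the flag of the $\mathfrak n_{\ge\alpha}$. The map $\iota v=e^{z\cdot D}v$ is an injective morphism from $\mathfrak n$ to $J\mathfrak n$, and $(\iota v)(0)=v$.

By Section 4.1, the top bracket of $J\mathfrak n$ has a polynomial inverse
$$\Phi:\mathcal C(\mathfrak n)\to\mathscr M(J\mathfrak n),\qquad\Phi(0)=E.$$
By Lemma 9, the derivative at $0$ of $a\mapsto\pi[\![\Phi(a)]\!]$ takes values in $\mathcal L(J\mathfrak n)$. Its value at $z=0$ is $a$, so this derivative is $\mathsf j$. We can therefore write
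$$\pi[\![\Phi(a)]\!]=\mathsf ja+\mathcal N(a),\qquad\delta(a):=\mathsf ja+\mathcal N(a)-\iota a.\tag{4.1}$$
Here $\mathcal N$ is a continuous polynomial without constant or linear term, whose values vanish at $z=0$. The coefficients of the $z^k$ in the equation $\delta(a)=0$ are the equations (1.2).

Let $g\in\mathscr M(\mathfrak n)$ and $a=\pi[\![g]\!]$. The model $\iota g$ satisfies $\pi[\![\iota g]\!]=\iota a$, so its top bracket is $a$. Hence $\iota g=\Phi(a)$ and $\delta(a)=0$.

Conversely, suppose that $\delta(a)=0$. By Lemma 8(b), $\Phi(a)=\iota g$ for some $g=hE$ with $h\in\exp\mathfrak n$. The map induced by $\iota$ on enveloping algebras is graded and injective, so $g$ is a model. It is polynomial in $a$, and $\pi[\![g]\!]=a$. ▷

The inverse $\Phi$ is unique, so it commutes with morphisms. Hence so does $\delta$.

### 4.3 Freeness is the exact local condition

**Proof of Theorem 1(1), necessity –** The family $(\tau_l)$ defines a graded linear map $p:\mathcal A_{>0}\to W$, and (1.1) is $g\mapsto p[\![g]\!]$.

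For $0\ne v\in\mathfrak n^D$, the model $e^{sv}E$ is at distance comparable to $s$ from $E$, and its bracket is $e^{sv}-1$. The lower Lipschitz bound forces $pv\neq0$.

For $t\in\mathcal C(W)$ and small $s$, there is a model $g^s$ at distance $O(s)$ from $E$ with $p[\![g^s]\!]=st$. By Lemma 9, $t=pu$ for some $u\in\mathcal L(\mathfrak n)$. Lemma 6 shows that $\mathfrak n$ is free. ▷

**Proof of Theorem 1(1), sufficiency –** Let $p$ be a graded projection onto $H=\mathfrak n^D$, so that $\iota_p:\mathfrak n\to JH$ is an isomorphism. We also write $p$ for the induced map $J\mathfrak n\to JH$.

If $pa=t$, the equation $p\delta(a)=0$ reads
$$a-\iota_p^{-1}p\,\mathcal N(a)=\iota_p^{-1}\mathsf jt.\tag{4.2}$$
By the inverse function theorem, (4.2) has a unique small solution $a(t)$ for small $t$, and it is analytic in $t$. Applying $\iota_p$ and setting $z=0$ gives $pa(t)=t$. In view of Theorem 2, it only remains to prove the full equation $\delta(a(t))=0$. We check it to every order in $t$.

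Fix $t$ and $n\ge1$. The Lie algebra
$$\mathfrak n^{(n)}=\mathfrak n\otimes\varepsilon\mathbb R[\varepsilon]/(\varepsilon^{n+1})$$
is triangular by Lemma 5(b), with the projection induced by $p$. So it has a model with top bracket $\varepsilon t$. The image of this model under $\pi[\![\cdot]\!]$ is an element $\hat a=\sum_{l=1}^na_l\varepsilon^l$ that satisfies $p\hat a=\varepsilon t$ and the structure equation of $\mathfrak n^{(n)}$.

Let $\alpha_0$ be the least degree of $\mathfrak n$. Regard $\hat a$ as taking values in the finite-dimensional Lie algebra
$$\hat{\mathfrak n}=\bigoplus_\alpha\mathfrak n_\alpha\otimes\mathrm{span}\{\varepsilon^l:1\le l\le n\alpha/\alpha_0\}.$$
Truncation $\hat{\mathfrak n}\to\mathfrak n^{(n)}$ and evaluation $\hat{\mathfrak n}\to\mathfrak n$ at $\varepsilon=s$ are morphisms. The first shows that $\delta(\hat a)$, computed in $\hat{\mathfrak n}$, is a polynomial in $\varepsilon$ divisible by $\varepsilon^{n+1}$. The second then shows that $a_s=\sum_la_ls^l$ satisfies $\delta(a_s)=O(s^{n+1})$.

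Since $pa_s=st$, the function $a_s$ solves (4.2), with $st$ in place of $t$, up to $O(s^{n+1})$. Thus $a(st)=a_s+O(s^{n+1})$, and $\delta(a(st))=O(s^{n+1})$. As $n$ and $t$ are arbitrary, the analytic map $\delta(a(\cdot))$ vanishes near $0$. ▷

Item 3 of Theorem 1 follows from items 1 and 2 and Lemma 5(a).

## 5 – A resonant structure with a rigid model

We prove Theorem 4. The idea is that in dimension $2$ the expansion of a modelled distribution must integrate to zero around every loop. For a sufficiently rough model, very thin loops read off the increments of the coefficients. The argument is in the spirit of the deterministic Norris lemma of Hairer and Pillai [HP]. See [ST] for integrability conditions of this type in the Young regime.

### 5.1 The structure and the model

Let $d=2$ and $\gamma=1+\eta$, with $0<\eta<1/2$. Let $\kappa=(i,\epsilon)$ range over $\{1,2\}\times\mathbb Z/2\mathbb Z$. Take $T^+=\mathbb R[X_i,Y^\kappa]$, with the $Y^\kappa$ primitive of homogeneity $1/2$. Set
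$$B_i(Y)=\tfrac12\sum_\epsilon(Y^{i,\epsilon})^2,\qquad Z_i=X_i+B_i(Y),\qquad T=\mathrm{span}\{1,Y^\kappa,Z_i\},$$
and let $\Delta$ be the restriction of $\Delta^+$ to $T$.

The algebra $\mathfrak n=\mathbb R^4$ is free, and a model is any function $q\in\mathcal C^{1/2}(\mathbb R^2;\mathbb R^4)$. In $V=T_{<\gamma}=T$ we have $D_iZ_j=\delta_{ij}1$. So $V^D$ is spanned by $1$, of degree $1+\eta$, and the $Y^\kappa$, of degree $\frac12+\eta$. Hence $V$ is free. The resonance is $\frac12+\frac12=1$.

Write $[\varphi]=\varphi(y)-\varphi(x)$. A modelled distribution $f\,1+\sum f^\kappa Y^\kappa+\sum f_iZ_i$ is a family of bounded functions such that, for $\kappa=(i,\epsilon)$,
$$|[f_i]|\lesssim|y-x|^\eta,\qquad\big|[f^\kappa]-f_i(x)[q^\kappa]\big|\lesssim|y-x|^{\frac12+\eta},$$
$$\Big|[f]-\sum_\kappa f^\kappa(x)[q^\kappa]-\sum_if_i(x)\big(y_i-x_i+B_i([q])\big)\Big|\lesssim|y-x|^{1+\eta}.\tag{5.1}$$

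Let $L\ge8$ be an integer, to be chosen large, and let $e_1,e_2$ be the canonical basis of $\mathbb R^2$. Define an $L\mathbb Z^2$-periodic function $\phi:\mathbb Z^2\to\mathbb R^2$ by
$$\phi(l,\pm i)=\phi(\pm i,l)=\pm e_i\qquad(i=1,2,\quad3\le l\le L-3),$$
and $\phi=0$ at all other points of a period. Extend $\phi$ bilinearly to each unit square. It vanishes on the lines $x_j\in L\mathbb Z$. On $[3,L-3]\times[-2,2]$ it depends only on $x_2$.

Set $\rho_n=L^{-n}$ and $v_n=L^{1/2}\rho_n^{1/2}$, and define
$$\big(q^{1,\epsilon},q^{2,\epsilon}\big)(x)=\sum_{n\ge1,\ n\equiv\epsilon}v_n\,\phi(x/\rho_n).$$
This function belongs to $\mathcal C^{1/2}$.

Call *$n$-edge* an edge of the grid $\rho_n\mathbb Z^2$. On an $n$-edge the terms of index greater than $n$ vanish, and $q$ is affine. The term of index $m<n$ varies along it by $O(v_nL^{-(n-m)/2})$. So the sum of the terms of index less than $n$ varies along an $n$-edge by
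$$O(v_nL^{-1})\ \text{ in parity }n,\qquad O(v_nL^{-1/2})\ \text{ in parity }n+1.\tag{5.2}$$
Here and below, constants do not depend on $L$ or $n$ unless we say so.

### 5.2 Rigidity

**Proposition 12.** *If $L$ is large enough, then $\dim\mathcal D^\gamma(T,q)\le7$.*

**Proof –** Fix a modelled distribution. Since $q$ is affine on edges, (5.1) gives, along paths made of edges,
$$df=\sum_\kappa f^\kappa dq^\kappa+\sum_if_i\,dx_i.\tag{5.3}$$
Along such paths, set $dA^\kappa=df^\kappa-f_i\,dq^\kappa$. All integrals below are Riemann–Stieltjes integrals.

Let $b_n$ be the supremum of $|f_i(y)-f_i(x)|$, and $a_n^\epsilon$ that of $|\int_x^ydA^{i,\epsilon}|$, over $i$ and over $x,y$ in a common $n$-edge. Define
$$R_n=b_n+\frac{a_n^{n}}{v_n}+\frac{a_n^{n+1}}{v_{n+1}},$$
with superscripts read modulo $2$. By the first two bounds in (5.1),
$$\sup_nL^{n\eta}R_n<\infty.\tag{5.4}$$

*Step 1: a loop identity.* Integrate (5.3) around a loop made of edges, and integrate by parts twice. For any constants $c\in\mathbb R^4$ and $z\in\mathbb R^2$, we obtain
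$$\sum_\kappa\oint(q^\kappa-c^\kappa)\,dA^\kappa=\sum_i\oint\big(B_i(q-c)-(x_i-z_i)\big)\,df_i.\tag{5.5}$$
On an $n$-edge, a further integration by parts bounds $|\int\psi\,dA^{i,\epsilon}|$ by $(\sup|\psi|+\mathrm{Var}\,\psi)\,a_n^\epsilon$. The same holds for $df_i$, with $b_n$ in place of $a_n^\epsilon$.

*Step 2: thin rectangles.* We show that, for $n\ge1$,
$$b_{n-1}+\frac{a_{n-1}^n}{v_n}\le CR_n.\tag{5.6}$$
Write $\rho=\rho_n$ and $v=v_n$, so that $\rho=v^2/L$. By symmetry it suffices to treat a horizontal $(n-1)$-edge $e$. Choose coordinates in which $e=[0,L\rho]\times\{0\}$. Fix $i\in\{1,2\}$ and a sign $s$. For $3\le l\le L-4$, let $C_l$ be the rectangle with $x_1$ between $l\rho$ and $(l+1)\rho$, and $x_2$ between $0$ and $si\rho$.

On these rectangles, the $n$-th term of $q$ is a function of $x_2$ alone. Let $w(x_2)$ be that term minus its value at height $si\rho$. Then $w$ has only components of parity $n$, and its size and variation are $O(v)$. It vanishes at height $si\rho$. On $e$, its only nonzero component is $w^{i,n}=-sv$.

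Apply (5.5) to $\partial C_l$, with $z$ a corner of $C_l$ and $c$ chosen so that $r=q-c-w$ vanishes at $z$. On $\partial C_l$, the size and variation of $r$ are bounded as in (5.2). Those of $B_j(w+r)-B_j(w)$ and of $x-z$ are therefore $O(v^2/L)$. Hence
$$\Big|\sum_\kappa\oint_{\partial C_l}w^\kappa dA^\kappa-\sum_j\oint_{\partial C_l}B_j(w)\,df_j\Big|\lesssim\frac vL\,a_n^n+\frac v{L^{1/2}}\,a_n^{n+1}+\frac{v^2}L\,b_n=\frac{v^2}L\,R_n.$$

Sum over the rectangles lying between two vertices $x,y$ of $\rho\mathbb Z^2$ in $[3\rho,(L-3)\rho]\times\{0\}$. There are fewer than $L$ of them. The inner vertical sides cancel, and the two outer ones contribute $O(v^2R_n)$. The sides at height $si\rho$ contribute nothing. What remains is
$$\Big|\,sv\int_x^ydA^{i,n}+\frac{v^2}2\big(f_i(y)-f_i(x)\big)\Big|\lesssim v^2R_n.$$
Using both signs $s$, we bound each of the two terms separately. Any point of $e$ is joined to one of these vertices by at most three pieces of $n$-edges. This proves (5.6).

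*Step 3: iteration.* Estimate (5.6) at rank $n+1$ bounds $b_n+a_n^{n+1}/v_{n+1}$ by $CR_{n+1}$. An $n$-edge consists of $L$ edges of the next grid. So (5.6) at rank $n+2$ gives
$$a_n^n\le L\,a_{n+1}^{n+2}\le CL\,v_{n+2}R_{n+2}=Cv_nR_{n+2}.$$
Thus $R_n\le C(R_{n+1}+R_{n+2})$, with $C$ independent of $L$. If $2CL^{-\eta}<1$, this and (5.4) force $R_n=0$ for all $n\ge1$.

The union of the edges is dense and connected by edge paths. So the $f_i$ and the $f^\kappa-f_iq^\kappa$ are constant. By (5.3), the modelled distribution is determined by its value at the origin. ▷

**Proof of Theorem 4 –** The first claim is Proposition 12.

For the second, consider $V\rtimes\mathfrak n$, which is free and has dimension $11$. By (2.1), its models are the pairs $(q',f)$ with $q'\in\mathcal C^{1/2}$ and $f\in\mathcal D^\gamma(T,q')$. Suppose that they form a $C^1$ submanifold of $\mathscr B$.

The projection $(q',f)\mapsto q'$ has the smooth section $q'\mapsto(q',0)$. It is therefore a submersion along that section, and is locally the projection of a product there. So local compactness of the fibre $\mathcal D^\gamma(T,q')$ is a locally constant property of $q'\in\mathcal C^{1/2}$, hence a constant one. It holds at $q'=q$ by Proposition 12. It fails at $q'=0$, where the fibre is $\mathcal C^{1+\eta}\times(\mathcal C^{1/2+\eta})^4$. This is a contradiction. ▷

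## A – Paraproducts

We use the Littlewood–Paley blocks $(\Delta_j)_{j\ge-1}$ of [BH1], with kernels $Q_j$. For $j\ge1$, the operator $S_j=\sum_{i\le j-2}\Delta_i$ has kernel $P_j$. We set $\Delta_{\le n}=\sum_{j\le n}\Delta_j$ and $\widetilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$, so that $\widetilde\Delta_j\Delta_j=\Delta_j$. The norm of $\mathcal C^\alpha$ is $\sup_j2^{j\alpha}\|\Delta_j\cdot\|_\infty$. The following facts are standard; see [BCD, Chapter 2].

- For $r\ge0$ we have $\int|\partial^kQ_j(x)|\,|x|^r\,dx\lesssim2^{j(|k|-r)}$, and likewise for $P_j$.
- The operators $S_j$ and $\Delta_{\le n}$ preserve polynomials, and $\Delta_j$ kills them for $j\ge0$.
- Suppose that $F_j$ has its spectrum in the support of the symbol of $S_j$ for $j\ge1$, and is a polynomial for $j\le0$. Then $\Delta_i\big((\Delta_ja)F_j\big)=0$ for $|i-j|>4$. If the $F_j$ are uniformly bounded, $a\mapsto\sum_j(\Delta_ja)F_j$ is bounded on every $\mathcal C^\alpha$.
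- For non-integer $\alpha>0$, the space $\mathcal C^\alpha$ is the classical Hölder space $C_b^\alpha$. For integer $\alpha\ge1$, it strictly contains $C_b^{\alpha-1,1}$.
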